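\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Wronskians and Specializability]{Wronskians and Specializability in
Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The partial quotients of a Laurent series over $\Z$ usually have
complicated rational coefficients. Occasionally they all lie in $\Z[x]$, as
in the expansion
$$
\sum_{n=0}^\infty\frac{1}{x^{2^n}}=[0,x-1,x+2,x,x,x-2,\dots],
$$
which goes back to Kmo\v{s}ek and to Shallit \cite{shallit}. A continued
fraction with all its partial quotients in $\Z[x]$, constants being allowed,
is called \emph{specializable}. We use the same word for a series or rational
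function that has such an expansion.

Let $f\in\Z[x]$ have degree $d\ge2$, let $f^n$ be its $n$-th iterate, and set
$$
S=\sum_{n=0}^\infty\frac1{f^n(x)},\qquad
S_n=\frac1x+\frac1{f(x)}+\dots+\frac1{f^n(x)}.
$$
Cohn \cite[Theorems 7.9 and 7.12]{cohn} proved that $S$ is specializable
exactly when $f$ satisfies one of fourteen congruences, and that the same
list decides whether all the $S_n$ are specializable. In this paper we give
a short proof of both statements (Theorem~\ref{main}).

Cohn's proof is the only earlier one we know of; the later work in
\cite{mclaughlin,nieuwveld} concerns analogues. After using a symmetry, he
is left with eight congruences. For each he finds a pattern in the
continued fraction of $S_n$ and verifies it by induction. Two of these
verifications, and part of the proof of necessity, are left to computer
algebra, and the details of necessity for quadratic $f$ are omitted.

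We need none of these patterns, and no folding lemma. Define
$$
Tz=\frac1x+z(f(x)),\qquad T\infty=\infty,
$$
so that $TS=S$ and $S_n=T^{n+1}0$. We view a specializable continued fraction
as a path in a graph, and ask what $T$ does to a single edge. The answer
(Lemma~\ref{subst}) depends on one integer, computed from the Wronskian of
the two denominators. When this integer is $0$ or $\pm1$, the edge turns into
a short path, and any other value is an obstruction. Both directions of the
theorem come from this lemma, and all the calculations are done by hand below.

We first recall the standard facts we use. We work in $\Q((1/x))$, with
$|\alpha|=2^{\deg\alpha}$, and write $O(x^m)$ for an element of degree at most
$m$. Note that $|Ty-Tz|=|y-z|^d$. A non-zero vector $(p,q)$ \emph{represents}
the fraction $p/q$, which may be $\infty$. The truncations of
$[u_0,u_1,\dots]$ are represented by the vectors $v_i=(p_i,q_i)$, where
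$v_{-2}=(0,1)$, $v_{-1}=(1,0)$, and
\begin{equation}\label{rec}
v_i=u_iv_{i-1}+v_{i-2},\qquad \det(v_i,v_{i-1})=(-1)^{i-1}.
\end{equation}
Each $\alpha$ has a unique \emph{regular} expansion, in which $u_i\in\Q[x]$
and $\deg u_i\ge1$ for $i\ge1$. It is finite if and only if $\alpha\in\Q(x)$.
We reserve the word \emph{convergent} for its truncations. A fraction $p/q$ in
lowest terms is a convergent of $\alpha$ if and only if
$|\alpha-p/q|<|q|^{-2}$. For these facts, see \cite{schmidt}.

Several of our ingredients come from earlier work. For integer continued
fractions as paths in the Farey graph, see Beardon, Hockman and Short
\cite{bhs}. Lemma~\ref{disc} is an elementary reflection of the action of
$\mathrm{GL}_2(\Q[x])$ on a tree \cite[Chapter II]{serre}. Passing a
M\"obius map through a continued fraction step by step is the idea of Raney's
automata \cite{raney}. Producing new convergents from a functional equation is
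familiar for Mahler functions \cite{bz}. Cohn himself uses the relation
$S_{n+1}=TS_n$, notably in \cite[Propositions 7.1 and 7.2]{cohn}. We also
take from his paper the symmetry $f\mapsto-f(-x)$, the expansion of $S_1$, and
the observation behind Lemma~\ref{integral}, and we prove what we need of each.

\section{Continued Fractions as Paths}

Call a pair of vectors $v,w\in\Z[x]^2$ an \emph{edge} if $\det(v,w)=\pm1$.
A vector belonging to an edge is determined up to sign by the fraction it
represents. We identify the two, and call either a \emph{vertex}. This
defines a graph, on which $\mathrm{GL}_2(\Z[x])$ acts.

By \eqref{rec}, a specializable continued fraction gives a path
$\infty=v_{-1},v_0,v_1,\dots$. Conversely, given such a path, choose signs so
that $\det(v_i,v_{i-1})=(-1)^{i-1}$. Expanding $v_i$ in the basis
$v_{i-1},v_{i-2}$ then gives \eqref{rec} with $u_i\in\Z[x]$. Thus $\alpha$ is
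specializable if and only if some path from $\infty$ ends at $\alpha$ or
converges to $\alpha$.

For $p,q\in\Q[x]$ with $q\ne0$, consider the discs
$$
D(p,q)=\{z:|z-p/q|<|q|^{-2}\},\qquad
\overline D(p,q)=\{z:|z-p/q|\le|q|^{-2}\}.
$$
Both are open subsets of $\Q((1/x))$, and neither contains $\infty$.

\begin{lem}\label{disc}
If exactly one end of an edge lies in $D(p,q)$, then that end is $p/q$. If
exactly one end lies in $\overline D(p,q)$, then that end is joined to $p/q$
by a finite path.
\end{lem}

\begin{proof}
Let $v=(p_1,q_1)$ be the end inside the disc and $w=(p_2,q_2)$ the other.
Write $(p,q)=\lambda_1v+\lambda_2w$ with $\lambda_1,\lambda_2\in\Q[x]$.
The ultrametric inequality gives $|w-p/q|=|w-v|=1/|q_1q_2|$, so by Cramer's rule
$$
|\lambda_1|=|pq_2-qp_2|=\frac{|q|}{|q_1|},\qquad
|\lambda_2|=|pq_1-qp_1|\le\frac{|q_1|}{|q|}.
$$
(If $w=\infty$, then $q_1=\pm1$ and the first formula still holds.) Hence
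$\lambda_1\neq0$ and $|\lambda_1\lambda_2|\le1$. For $D(p,q)$ the inequality is
strict, so $\lambda_2=0$. For $\overline D(p,q)$ we get
$\lambda_1/\lambda_2\in\Q\cup\{\infty\}$. The Euclidean algorithm in $\Z$
gives a path from $\infty$ to $\lambda_1/\lambda_2$, and the matrix with columns
$v,w$ carries it to a path from $v$ to $p/q$.
\end{proof}

A path from $\infty$ that reaches or converges to a point of
$\overline D(p,q)$ must enter that disc. This gives the following corollary.

\begin{cor}\label{near}
If $\alpha$ is specializable and $|\alpha-p/q|\le|q|^{-2}$, then $p/q$ is
joined to $\infty$ by a finite path.
\end{cor}

In particular, a specializable rational function has a finite specializable
expansion. (It follows that it makes no difference whether we allow zero
partial quotients or infinite truncations. They come from loops in the path,
which can be erased.)

\begin{lem}\label{limit}
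If specializable rational functions $\alpha_0,\alpha_1,\dots$ converge to
$\alpha$, then $\alpha$ is specializable.
\end{lem}

\begin{proof}
If $\alpha$ is rational, apply Corollary~\ref{near} to $\alpha_n$ for large
$n$. Otherwise, join $\infty$ to $\alpha_0$, and each $\alpha_n$ to
$\alpha_{n+1}$, by a path with no repeated vertex, and concatenate these paths.
Let $p/q$ be a convergent of $\alpha$. For large $n$, both $\alpha_n$ and
$\alpha_{n+1}$ lie in $D(p,q)$. So does the path between them, since by
Lemma~\ref{disc} leaving and returning would take two visits to $p/q$.
These discs shrink to $\alpha$, so the concatenation converges to $\alpha$.
\end{proof}

\begin{lem}\label{integral}
Let $(v,w)$ be an edge, and let $t\in\Q(x)$. If $v$ and the fraction
represented by $tv+w$ are both joined to $\infty$, then $t\in\Z[x]+O(1)$.
\end{lem}

\begin{proof}
The inverse of the matrix with columns $v,w$ carries a path from $v$ to $tv+w$
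to a path from $\infty$ to $t$. After its last visit to $\infty$, this path
steps to an element of $\Z[x]$. Each later step, from $p/q$ to $r/s$ say, has
length $1/|qs|\le1$.
\end{proof}

\section{The Substitution Lemma}

From now on, set
$$
a=f(0),\qquad b=f'(0),\qquad c=f'(1).
$$
Suppose that $v=(p,q)$ and $w=(r,s)$ lie in $\Q[x]^2$, and that $\det(v,w)$ is
a non-zero constant. We define the \emph{Wronskian} and the \emph{index} of
this pair by
$$
W=W(v,w)=\frac{q's-qs'}{ps-qr},\qquad k=1+bW(a).
$$
Neither changes if we replace $v,w$ by another basis of $\Q v+\Q w$. In
particular, order and signs do not matter. Note that
\begin{equation}\label{pole}
W(a)=q'(a)/p(a)\qquad\text{if }q(a)=0.
\end{equation}

Call an edge $(v,w)$ \emph{normal} if $\det(v,w)=1$, $q(a)=0$, and $s(a)=1$.
Then $p(a)=1$, and
$$
Q=q(f(x))/x,\qquad R=s(f(x))
$$
lie in $\Z[x]$. We have $R(0)=1$ and, by \eqref{pole}, $Q(0)=bq'(a)=k-1$.
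The following result, which we call the Substitution Lemma, describes the
effect of $T$ on such an edge.

\begin{lem}\label{subst}
Let $(v,w)$ be a normal edge with Wronskian $W$ and index $k$, and set
$$
A=\bigl(p(f)+Q,\;xQ\bigr),\qquad B=\bigl(x\,r(f)+R,\;xR\bigr),\qquad
C=\frac{A-kB}{x}.
$$
Then $(C,B)$ is an edge, $B$ represents $Tw$, and for $j\in\Q$ the vector
$x^2C+(kx+j)B$ represents $T(v+jw)$. If $k=0$, then $C,B$ is a path from $Tv$ to
$Tw$, and if $k=\pm1$, then $A,C,B$ is such a path. The edges of these paths
have Wronskians
$$
W(A,C)=f'\,W(f)-kQ^2,\qquad W(C,B)=f'\,W(f)-2QR+kR^2.
$$
\end{lem}

\begin{proof}
At $x=0$ we have $A=(k,0)$ and $B=(1,0)$, so $C\in\Z[x]^2$. Since
$\det(A,B)=x$, we get $\det(C,B)=1$ and $\det(A,C)=-k$. On vectors, $T$ is
induced by the $\Q$-linear map $(p,q)\mapsto(x\,p(f)+q(f),\,x\,q(f))$, which
sends $w$ to $B$ and $v$ to $xA=x^2C+kxB$. This proves everything but the last
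two formulas.

Write $\{y,z\}=y'z-yz'$. Then $W(A,C)=-k\{xQ,Q-kR\}$ when $k=\pm1$, and
$W(C,B)=\{Q-kR,xR\}$. Now expand, using
\begin{gather*}
\{xQ,R\}=f'\,W(f),\qquad \{Q,xR\}=\{xQ,R\}-2QR,\\
\{xQ,Q\}=Q^2,\qquad \{R,xR\}=-R^2.\qedhere
\end{gather*}
\end{proof}

We will need these formulas only at $x=0$ and $x=1$. Let $\mu$, $\nu$, and
$\omega$ be the values of $q$, $s$, and $W$ at $f(1)$. The values are then
as follows, the column for $W(A,C)$ applying only when $k=\pm1$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
 & \text{denominators of }A,\ C,\ B & W(A,C) & W(C,B)\\ \hline
x=0 & 0,\quad -1,\quad 0 & 1-k & 1\\
x=1 & \mu,\quad \mu-k\nu,\quad \nu & c\omega-k\mu^2 & c\omega-2\mu\nu+k\nu^2
\end{array}
\end{equation}

\section{Applications of the Substitution Lemma}

We single out three types of polynomials, according to the orbit of $0$.
\begin{itemize}
\item[I.] $a=0$ and $b\in\{0,-1\}$.
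\item[II.] $a=1$, $f(1)=1$, and either $b=0$ or
$(b,c)\in\{(-1,0),(-1,1),(-2,1)\}$.
\item[III.] $a=1$, $f(1)=0$, $b\in\{-1,-2\}$, and $c=0$.
\end{itemize}
For each type we describe a class of edges that reproduces itself under $T$.
Call an edge with ends $(p,q)$ and $(r,s)$ \emph{good} if
\begin{equation}\label{good}
q(a),\ s(a),\ k\in\{0,\pm1\},
\end{equation}
and if the following also hold. In type II with $b\ne0$, we require
$W(1)\in\{0,1\}$. In type III, we require that each of $(q(0),q(1))$ and
$(s(0),s(1))$ lie in $\{0,1\}^2$ or in $\{0,-1\}^2$, and that
$$
\sgn W(1)=\Delta,\qquad\text{where }
\Delta=\frac{q(1)s(0)-q(0)s(1)}{ps-qr}.
$$
Like $W$, the number $\Delta$ is unaffected by a constant change of basis.
So goodness does not depend on the order or signs of the ends.

\begin{prop}\label{suff}
If $f$ is of type {\rm I}, {\rm II}, or {\rm III}, then every $S_n$ is
specializable.
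\end{prop}

\begin{proof}
The edge from $\infty$ to $0$ is good, since it has $q=0$, $s=1$, and
$W=\Delta=0$. As $T\infty=\infty$ and $S_n=T^{n+1}0$, it suffices to show that
whenever $(v,w)$ is good, $Tv$ and $Tw$ are joined by a path of good edges.

If neither $q(a)$ nor $s(a)$ vanishes, choose signs so that both are $1$, and
replace the edge by the path $v,\,v-w,\,w$. Both of its edges are good:
$W$ and $\Delta$ are unchanged, $q-s$ vanishes at $a$, and in type III we have
$q(0),s(0)\in\{0,1\}$, so $q(0)-s(0)\in\{0,\pm1\}$. We may therefore assume
that $q(a)=0$ and, after changing signs, that the edge is normal.
Lemma~\ref{subst} now joins $Tv$ to $Tw$ by one or two new edges. We check
from \eqref{table} that they are good.

In type I, the new denominators are $0$ or $-1$ at $x=0$, and the new
Wronskians are $0$, $1$, or $2$ there. Since $b\in\{0,-1\}$, this gives
\eqref{good}.

In type II, we have $\mu=0$ and $\nu=1$. At $x=1$ the new denominators are $0$,
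$-k$, and $1$, and the new Wronskians are $c\omega$ and
$c\omega+k=1+(b+c)\omega$. If $b=0$, every index is $1$. Otherwise $\omega$,
$c$, and $-(b+c)$ all lie in $\{0,1\}$. Hence so do the new Wronskians at $1$,
and the new indices are $1$ or $1+b$.

In type III, we have $\mu=q(0)=-\Delta$ and $\nu=s(0)\in\{0,1\}$. Since $b<0$,
the condition $\sgn W(1)=\Delta$ gives $\mu=0$ if $k=1$, and $\mu=-1$
otherwise. The denominators of $A$, $C$, and $B$ take the values $(0,\mu)$,
$(-1,\mu-k\nu)$, and $(0,\nu)$ at $x=0,1$, so $\Delta(A,C)=k\mu$ and
$\Delta(C,B)=\nu$. Using $c=0$, we find
$$
\begin{array}{r|r|c|cc|cc}
k&\mu&\mu-k\nu&W(A,C)(1)&\Delta(A,C)&W(C,B)(1)&\Delta(C,B)\\ \hline
1&0&-\nu&0&0&\nu&\nu\\
0&-1&-1& & &2\nu&\nu\\
-1&-1&\nu-1&1&1&\nu&\nu
\end{array}
$$
In each row $\mu-k\nu\in\{0,-1\}$, and each new edge has $\sgn W(1)=\Delta$.
The value $W(1)=2$ arises only when $k=0$, which forces $b=-1$. So the new
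indices lie in $\{0,\pm1\}$, and the new edges are good.
\end{proof}

\section{The Classification}

We now show that conditions like \eqref{good} are forced. Let $z=p/q$ be a
convergent of $S$, so that $|S-z|\le|x|^{-1}|q|^{-2}$. Then $Tz$ can be written
with denominator $x\,q(f)$, and
\begin{equation}\label{approx}
|S-Tz|=|S-z|^d\le|x|^{2-d}\,|x\,q(f)|^{-2}.
\end{equation}
In particular, $Tz$ is again a convergent if $d\ge3$.

\begin{prop}\label{tests}
Suppose that $S$ is specializable.
\begin{itemize}
\item[(a)] Every convergent $z$ of $S$ satisfies $z(a)\in\Z\cup\{\infty\}$.
\item[(b)] If two convergents of $S$, in lowest terms, have non-zero constant
determinant, then their index is $0$ or $\pm1$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{approx} and Corollary~\ref{near}, both $z$ and $Tz$ are vertices
joined to $\infty$, for every convergent $z$. This holds even when $d=2$.

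(a) Suppose that $z(a)$ is finite. Then the vertex $Tz$ has a pole at $0$, so
its numerator has constant term $\pm1$. Hence the Taylor series
$1/Tz=x-z(a)x^2+\cdots$ has integer coefficients.

(b) The two convergents cannot both have a pole at $a$. By (a), one of them is
a vertex $w=(r,s)$ with $s(a)=1$. Choose $v\in\Z[x]^2$ with $\det(v,w)=1$.
Up to a constant factor, the vector of the other convergent is $v+jw$ with
$j\in\Q[x]$, and $j\in\Z[x]+\Q$ by Lemma~\ref{integral}. Adding a
$\Z[x]$-multiple of $w$ to $v$, we may assume that $j\in\Q$. Adding a further
integer multiple, we may assume that $(v,w)$ is normal. Its index $k\in\Z$ is
then the index of the given pair.

In the notation of Lemma~\ref{subst}, $B$ and $x^2C+(kx+j)B$ represent the
images of the two convergents. So they are joined to $\infty$, and so is $C$.
If $k\ne0$, then Lemma~\ref{integral} shows that $x^2/(kx+j)=x/k+O(1)$ lies in
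$\Z[x]+O(1)$. Therefore $k=\pm1$.
\end{proof}

It remains to apply these two tests to the first few convergents. Replacing
$f(x)$ by $-f(-x)$ changes $S(x)$ to $-S(-x)$, and likewise for $S_n$. This
preserves specializability and changes the sign of $a$, so we may assume that
$a\ge0$.

Write $f=gx^2+bx+a$ with $g\in\Z[x]$. The reciprocal of $1/x+1/F$ is
$x-x^2/(x+F)$, which gives the identity
\begin{equation}\label{start}
\frac1x+\frac1{gx^2+bx+h}=\Bigl[0,\,x,\,-g,\,\frac{-x^2}{(b+1)x+h}\Bigr].
\end{equation}
For any continued fraction over $\Q[x]$, \eqref{rec} shows that the Wronskians
$W_i=W(v_i,v_{i-1})$ satisfy the Christoffel--Darboux recurrence
$W_i=W_{i-1}+(-1)^{i-1}u_i'q_{i-1}^2$. For one that begins
$[0,x,-g,u_3,u_4]$, we therefore have $q_2=1-xg$, $q_3=u_3q_2+x$, and
\begin{equation}\label{first}
W_1=1,\quad W_2=1+g'x^2,\quad W_3=W_2+u_3'q_2^2,\quad W_4=W_3-u_4'q_3^2.
\end{equation}
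The first two convergents of $S$ are $0$ and $1/(x+\text{constant})$, with
Wronskian $1$. So if $S$ is specializable, test (b) gives $b\in\{0,-1,-2\}$,
and from then on it reads
\begin{equation}\label{range}
W(a)\in\{0,1,2\}\ \text{ if }b=-1,\qquad W(a)\in\{0,1\}\ \text{ if }b=-2.
\end{equation}

\begin{lem}\label{cubic}
If $d\ge3$, $a\ge0$, and $S$ is specializable, then $f$ is of type {\rm I},
{\rm II}, or {\rm III}.
\end{lem}

\begin{proof}
By \eqref{approx}, $S_0=1/x$ and $S_1$ are convergents of $S$, so the regular
expansion of $S$ begins with that of $S_1$. The latter is found from
\eqref{start} with $h=a$. Test (a) for $1/x$ gives $a\in\{0,1\}$. If $a=0$ and
$b=-2$, then $S_1=[0,x,-g,x]$ and $W_3(0)=2$, contrary to \eqref{range}. So
$a=0$ leads to type~I.

Now let $a=1$, and set $\gamma=g(1)$ and $\delta=g'(1)$. Then
$$
f(1)=1+b+\gamma,\quad c=b+2\gamma+\delta,\quad q_2(1)=1-\gamma,\quad
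W_2(1)=1+\delta.
$$
The three expansions below have integer coefficients, so test (a) says that
$q_i(1)\in\{0,\pm1\}$.

If $b=0$, then $S_1=[0,x,-g,1-x,-x-1]$. From $q_2(1)=1-\gamma$ and
$q_4(1)=-1-\gamma$ we get $\gamma=0$. This is type II.

If $b=-2$, then $S_1=[0,x,-g,x+1,x-1]$. From $q_3(1)=3-2\gamma$ we get
$\gamma\in\{1,2\}$ and $W_4(1)=W_3(1)-1$. By \eqref{range}, $W_3(1)=1$, which
means that $\delta=-(1-\gamma)^2$. Thus $(f(1),c)$ is $(0,0)$ or $(1,1)$, and
$f$ is of type III or II.

If $b=-1$, then $S_1=[0,x,-g,-x^2]$. From $q_2(1)=1-\gamma$ and $q_3(1)=\gamma$
we get $\gamma\in\{0,1\}$. When $\gamma=0$, we have $W_2(1)=\delta+1$ and
$W_3(1)=\delta-1$, so \eqref{range} gives $\delta=1$. This is type III. When
$\gamma=1$, we have $f(1)=1$ and $c=W_2(1)\in\{0,1,2\}$, which is type II unless
$c=2$. But if $c=2$, then the convergent $z=1/(x-1/g)$ has a simple pole at $1$
with residue $1/2$, so the convergent $Tz$ has one with residue $1/4$. By
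\eqref{pole}, $Tz$ and the convergent before it have $W(1)=4$, contrary to
\eqref{range}.
\end{proof}

\begin{lem}\label{quadratic}
The same conclusion holds when $d=2$.
\end{lem}

\begin{proof}
Now $g$ is a non-zero integer and $1/S=x-1/g+O(x^{-1})$, so
$z=g/(gx-1)=[0,x,-g]$ is a convergent. Since $g$ and $ag-1$ are coprime,
test (a) gives $ag\in\{0,1,2\}$.

If $ag=1$, then $f=x^2+bx+1$, which is of type II or III unless $b=0$. In that
case
$$
T^2z=\frac1x+\frac1{x^2+1}+\frac1{(x^2+1)^2}
$$
has a denominator of degree $5$, and $|S-T^2z|=|S-z|^4\le|x|^{-12}$. So $T^2z$
is a convergent. Its value at $1$ is $7/4$, contrary to (a).

Suppose that $ag\in\{0,2\}$, and set $h=a-1/g\ne0$. Since $S=1/x+S(f)$ and
$1/S(f)=gx^2+bx+h+O(x^{-2})$, the identity \eqref{start} gives
$S=[0,x,-g,u_3+\rho]$, where $|\rho|<1$ and
$$
u_3=\begin{cases}
-x+h&\text{if }b=0,\\
-x^2/h+\text{constant}&\text{if }b=-1,\\
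x+h&\text{if }b=-2.
\end{cases}
$$
As $|q_2|<|q_3|$, we have $|S-p_3/q_3|=|\rho|\,|q_3|^{-2}$. So $p_3/q_3$ is a
convergent, as is $p_2/q_2=z$. By \eqref{first}, $W_3(a)=1+u_3'(a)$. For $b=-2$
this equals $2$, contrary to \eqref{range}. Hence $a=0$ leads to type I.

Finally, let $ag=2$, so that $h=a/2$. If $b=-1$, then $W_3(a)=-3$, contrary to
\eqref{range}. If $b=0$, then $p_3(a)/q_3(a)=2g/3$ with $g\in\{1,2\}$, contrary
to (a).
\end{proof}

We can now assemble the theorem. The congruences are numbered as in
\cite{cohn}.

\begin{thm}[Cohn]\label{main}
For $f\in\Z[x]$ of degree at least $2$, the following are equivalent.
\begin{itemize}
\item[(i)] The series $\sum_{n=0}^\infty 1/f^n(x)$ is specializable.
\item[(ii)] All of its partial sums are specializable.
\item[(iii)] The polynomial $f$ is congruent to one of the following:
\end{itemize}
$$
\begin{array}{rlrll}
(1)&0, &(2)&-x &\pmod{x^2},\\[3pt]
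(3)&1 & & &\pmod{x^2(x-1)},\\[3pt]
(4)&-1 & & &\pmod{x^2(x+1)},\\[3pt]
(5)&x^3-x^2-x+1, &(6)&-x^3+2x^2-x+1, &\\
(7)&-x^3+3x^2-2x+1, &(11)&x^2-x+1, &\\
(12)&x^2-2x+1 & & &\pmod{x^2(x-1)^2},\\[3pt]
(8)&x^3+x^2-x-1, &(9)&-x^3-2x^2-x-1, &\\
(10)&-x^3-3x^2-2x-1, &(13)&-x^2-x-1, &\\
(14)&-x^2-2x-1 & & &\pmod{x^2(x+1)^2}.
\end{array}
$$
\end{thm}

\begin{proof}
The moduli are monic, so each congruence simply prescribes $f$ at the roots of
the modulus and $f'$ at its double roots. Thus type I consists of (1) and (2),
type II of (3), (6), (11), and (7), and type III of (5) and (12). The
symmetry $f\mapsto-f(-x)$ preserves (1) and (2), and exchanges (3), (5), (6),
(7), (11), (12) with (4), (8), (9), (10), (13), (14), respectively. So (iii)
says that $f(x)$ or $-f(-x)$ is of type I, II, or III.

Now (iii) implies (ii) by Proposition~\ref{suff}, (ii) implies (i) by
Lemma~\ref{limit}, and (i) implies (iii) by Lemmas~\ref{cubic}
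and~\ref{quadratic}.
\end{proof}

\section{Open Questions}

We have not tried the method on two related problems posed in \cite{cohn}.
\begin{enumerate}
\item The product $\prod_{n\ge0}(1+1/f^n(x))$ is fixed by the map
$z\mapsto(1+1/x)\,z(f(x))$. Does an analogue of Lemma~\ref{subst} decide when it
is specializable? Several specializable families are found in
\cite{mclaughlin}.
\item Is there a similar description by paths when the coefficients of the
partial quotients may have denominator $2$?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{bz} D.~Badziahin and E.~Zorin, \emph{On generalized Thue--Morse
functions and their values}, arXiv:1509.00297.

\bibitem{bhs} A.~F. Beardon, M.~Hockman, and I.~Short, \emph{Geodesic continued
fractions}, Michigan Math. J. \textbf{61} (2012), 133--150.

\bibitem{cohn} H.~Cohn, \emph{Symmetry and specializability in continued
fractions}, Acta Arith. \textbf{75} (1996), 297--320. Statements are numbered
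as in arXiv:math/0008221.

\bibitem{mclaughlin} J.~Mc Laughlin, \emph{Symmetry and specializability in the
continued fraction expansions of some infinite products}, arXiv:math/0402459.

\bibitem{nieuwveld} J.~Nieuwveld, \emph{Fractions, functions and folding. A
novel link between continued fractions, Mahler functions and paper folding},
Master's thesis, arXiv:2108.11382.

\bibitem{raney} G.~N. Raney, \emph{On continued fractions and finite automata},
Math. Ann. \textbf{206} (1973), 265--283.

\bibitem{schmidt} W.~M. Schmidt, \emph{On continued fractions and diophantine
approximation in power series fields}, Acta Arith. \textbf{95} (2000),
139--166.

\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer-Verlag, 1980.

\bibitem{shallit} J.~Shallit, \emph{Simple continued fractions for some
irrational numbers}, J. Number Theory \textbf{11} (1979), 209--217.

\end{thebibliography}

\end{document}
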